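\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\from}{\colon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hyperbolic spaces in Teichm\"uller spaces\\ from a single cover of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

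\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Leininger and Schleimer: every
hyperbolic space $\HH^n$ embeds almost isometrically in some
Teichm\"uller space, as a quasi-convex subset of the thick part.  The
embedding comes from sliding the branch values of one cover of the
torus, and the theorem reduces to two inequalities between
intersection numbers.
\end{abstract}

\section{Introduction}

For a surface $S$, let $\T(S)$ be its Teichm\"uller space, with the
Teichm\"uller metric, and let $\T_\epsilon(S)$ be the
$\epsilon$--thick part.  A map of metric spaces is an \emph{almost-isometric
embedding} if it changes distances by a bounded additive amount.  Our
purpose is to give a new proof of the following theorem of Leininger
and Schleimer \cite[Theorem~1.1]{LS}, here with an explicit surface.

\begin{theorem}
\label{T:main}
Let $n \geq 2$ and let $S$ be the closed orientable surface of genus
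$(3^{n+1}+1)/2$.  There is an almost-isometric embedding
\[
\HH^n \to \T(S)
\]
whose image is quasi-convex and is contained in $\T_\epsilon(S)$ for
some $\epsilon > 0$.
\end{theorem}

The interest of the theorem comes from surface bundles.  By work of
Farb--Mosher \cite{FM} and Hamenst\"adt \cite{Ham}, such an embedding
that was also equivariant for a cocompact lattice would give a surface
bundle over a closed hyperbolic manifold with Gromov hyperbolic
fundamental group.  For the present state of that problem when $n=2$,
see \cite{DDLRS}.  Without equivariance, one still obtains a
quasi-isometric embedding of $\HH^n$ in the curve complex of $S$, as
explained in \cite{LS}.

The only earlier proof that we know is the original one.  It is an
induction on $n$, in which each step takes a branched cover, marks a
new point, and pushes that point along a vertical leaf.  The metric
estimates are carried through the induction using the Bers fibration,
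theorems of Royden and Kra, Rafi's characterization of thick geodesics
by subsurface projections, and the slim triangles of Kent and
Leininger.  The main difficulty there is that the moving points can
come close to one another.  None of these tools is used below, and no
metric estimate is proved by induction.  We rely on the basic theory
of extremal length, Mumford's compactness theorem, and Masur's
criterion for unique ergodicity.

Here is the idea.  We fix a branched cover of a flat torus with $n+1$
branch values, having the property that \emph{the preimage of every
disk is a union of disks}.  Thus the covering surface is thick
whenever the torus is, wherever the branch values may lie.  We hold
one branch value still and slide the others vertically by small
amounts $x = (x_1, \ldots, x_n)$.  This gives a family of thick
Teichm\"uller geodesics $s \mapsto \X(x,s)$, with a common vertical
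foliation $\calF$ and with horizontal foliations $\calG_x$.  Writing
$\iota$ for intersection number, Kerckhoff's formula shows that, up to
bounded factors,
\[
e^{d_\T(\X(x,s),\X(y,t))} \asymp
\frac{s^2 + t^2 + \iota(\calG_x,\calG_y)}{st}.
\]
This is the distance formula of the upper half-space, with
$\iota(\calG_x,\calG_y)$ in the place of $|x-y|^2$.  So we must
compare these two quantities.  The upper bound is the integral of a
bump function.  The lower bound is a compactness argument, and it
gives quasi-convexity as well.

\medskip
\noindent {\bf Sources.}
Producing asymptotic geodesics by vertical pushes, and gaining
dimensions by iterated branched covers, are ideas from \cite{LS}.
Towers of triple covers, each branched at one point, are familiar from
the Kodaira construction of complete subvarieties of moduli space; see
\cite[Chapter~2]{HM}.  Chaika and Hensel \cite{CH} use bad
approximation on tori to produce cobounded foliations.  The estimate
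\eqref{E:norm} is due to Minsky \cite{Min}, and the first half of the
proof of Proposition~\ref{P:lower} follows a compactness argument in
the same paper.  The view of $e^{d_\T}$ as an intersection number is
developed by Miyachi \cite{Miy}.

\section{Hyperbolic geometry}
\label{S:hyperbolic}

We work in the upper half-space $\HH^{n+1} = \RR^n \times (0,\infty)$,
where
\begin{equation}
\label{E:cosh}
2 \cosh d_\HH\big((x,s),(y,t)\big) = \frac{s^2 + t^2 + |x-y|^2}{st}.
\end{equation}
A subset of a geodesic space is \emph{$R$--quasi-convex} if every
geodesic between two of its points stays within distance $R$ of it.
The next lemma allows us to work with small $x$ only.

\begin{lemma}
\label{L:hemisphere}
Let $B = \{x \in \RR^n : |x| \leq r\}$, where $r>0$.  Suppose that $F$
is an almost-isometric embedding of $B \times (0,\infty)$ in a
geodesic space, with quasi-convex image.  Then the hemisphere $H =
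\{|x|^2 + s^2 = r^2\}$, a totally geodesic copy of $\HH^n$, also has
quasi-convex image.
\end{lemma}

\begin{proof}
Let $K$ be the additive error of $F$ and $R$ the quasi-convexity
constant.  Suppose that $p, p' \in H$ and that $Y$ lies on a geodesic
from $F(p)$ to $F(p')$.  Choose $w$ with $d(Y,F(w)) \leq R$.  Then
\[
d_\HH(p,w) + d_\HH(w,p') \leq d_\HH(p,p') + 2R + 3K.
\]
Some point $w' \in [p,p'] \subset H$ is within a universal distance
$\delta$ of both $[p,w]$ and $[w,p']$.  The left side is therefore at
least $d_\HH(p,p') + 2d_\HH(w,w') - 4\delta$.  This bounds
$d_\HH(w,w')$, and hence $d(Y,F(w'))$.
\end{proof}

\section{Teichm\"uller spaces}
\label{S:teichmuller}

In this section $S$ is any closed oriented surface of genus at least
two.  We collect the classical results that we need.

\subsection{Foliations and extremal length}

Let $\MF(S)$ be the space of measured foliations, including zero, and
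let $\iota$ be the intersection number, which is continuous; see
\cite{FLP,Rees}.  For $X \in \T(S)$ and $\alpha \in \MF(S)$, put
\[
\|\alpha\|_X = \sqrt{\Ext_X(\alpha)}.
\]
This is continuous in $(X,\alpha)$, homogeneous of degree one in
$\alpha$, and positive for $\alpha \neq 0$.  The Teichm\"uller
distance $d_\T$ is half the logarithm of the least dilatation.

\begin{theorem}[Kerckhoff \cite{Ker}, Gardiner--Masur \cite{GM}]
\label{T:ext}
For $X, Y \in \T(S)$ and $\beta \in \MF(S)$,
\[
e^{d_\T(X,Y)} = \sup_{\alpha \neq 0} \frac{\|\alpha\|_X}{\|\alpha\|_Y}
\qquad\mbox{and}\qquad
\|\beta\|_Y = \sup_{\alpha \neq 0} \frac{\iota(\alpha,\beta)}{\|\alpha\|_Y}.
\]
\end{theorem}

The thick part $\T_\epsilon(S)$ consists of the surfaces with
hyperbolic systole at least $\epsilon$.  It is closed, and the mapping
class group $\Mod(S)$ acts on it cocompactly \cite{Mum}.  A simple
closed geodesic of hyperbolic length $\ell$ has extremal length at
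most $\frac12 \ell e^{\ell/2}$ \cite{Mask}.  So a positive lower bound
for the extremal lengths of all essential simple closed curves places
a surface in a definite thick part.

\subsection{One-forms and geodesics}

A nonzero holomorphic one-form $\omega$ on $X \in \T(S)$ determines a
flat metric, a vertical foliation $\calF(\omega) = |\re \omega|$, and
a horizontal foliation $\calG(\omega) = |\im \omega|$.  The foliations
depend continuously on $(X,\omega)$, and
$\iota(\calF(\omega),\calG(\omega))$ is the area of $\omega$.  The
forms of a given area over a compact subset of $\T(S)$ make up a
compact set.

\begin{theorem}[Gardiner--Masur \cite{GM}]
\label{T:GM}
Every nonzero $\alpha \in \MF(S)$ has positive intersection number
with $\calF(\omega)$ or with $\calG(\omega)$.  The pair
$(\calF(\omega),\calG(\omega))$ determines $X$ and $\omega^2$.
\end{theorem}

For each $s > 0$, the form $s \re\omega + i s^{-1} \im\omega$ is
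holomorphic for a unique complex structure.  These structures trace
out the Teichm\"uller geodesic of $\omega$.  We call $\omega$
\emph{$\epsilon$--thick} if the entire geodesic lies in
$\T_\epsilon(S)$.  This is a closed, $\Mod(S)$--invariant condition on
$\omega$.

\begin{theorem}[Masur \cite{Mas}]
\label{T:Masur}
If $\omega$ is $\epsilon$--thick, then $\calG(\omega)$ is arational
and uniquely ergodic.  Consequently, any $\alpha \in \MF(S)$ with
$\iota(\alpha,\calG(\omega)) = 0$ is a multiple of $\calG(\omega)$.
\end{theorem}

The second sentence uses the standard fact that a nonzero foliation
having zero intersection with an arational one is topologically
equivalent to it \cite{Rees}.

\subsection{Distance from a thick point}

We write $a \lesssim b$ if $a \leq Cb$ for a uniform constant $C$, and
$a \asymp b$ if $a \lesssim b \lesssim a$.

\begin{lemma}
\label{L:thickpoint}
Suppose that $\omega$ is a holomorphic one-form of area $A$ on $X \in
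\T_\epsilon(S)$.  For all $\alpha \in \MF(S)$ and all $Y \in \T(S)$,
\begin{align}
\label{E:norm}
\|\alpha\|_X &\asymp \iota(\alpha,\calF(\omega)) + \iota(\alpha,\calG(\omega)),\\
\label{E:dist}
e^{d_\T(X,Y)} &\asymp \|\calF(\omega)\|_Y + \|\calG(\omega)\|_Y,
\end{align}
with constants depending only on $S$, $A$ and $\epsilon$.
\end{lemma}

\begin{proof}
The ratio of the two sides of \eqref{E:norm} is a continuous function
of $(X,\omega)$ and the projective class of $\alpha \neq 0$.  It is
positive and finite by Theorem~\ref{T:GM}.  It is also invariant under
$\Mod(S)$, which acts cocompactly on the set of such triples.  This
proves \eqref{E:norm}.  For \eqref{E:dist}, divide \eqref{E:norm} by
$\|\alpha\|_Y$, take the supremum over $\alpha$, and apply both parts
of Theorem~\ref{T:ext}.
\end{proof}

\section{The construction}
\label{S:construction}

Fix $n \geq 2$.  From now on, implied constants depend only on $n$ and
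on the choices made once in this section.

\subsection{A cover of the torus}

Use the coordinate $z = u + iv$ on $\CC$, and let $T = \CC/\Lambda$,
where
\[
\Lambda = \big\{ (a + b\sqrt2) + i(a - b\sqrt2) : a, b \in \ZZ \big\}.
\]
Since $a^2 - 2b^2$ is an integer that vanishes only when $a = b = 0$,
\begin{equation}
\label{E:lattice}
|uv| \geq 1 \qquad\mbox{for all nonzero } u + iv \in \Lambda.
\end{equation}
Put $\lambda = 3 + 2\sqrt2$.  The map $M(u+iv) = \lambda u +
i\lambda^{-1}v$ preserves $\Lambda$, and so acts on $T$.  Fix distinct
points $z_0, \ldots, z_n \in T$.  By a \emph{disk} we mean an open set
homeomorphic to $\RR^2$.

\begin{lemma}
\label{L:cover}
There is a smooth branched cover $P \from S \to T$, with $S$ closed
and connected of genus $(3^{n+1}+1)/2$, having the following
properties.
\begin{enumerate}
\item The branch values are $z_0, \ldots, z_n$.  Over $z_j$ there are
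exactly $3^{n-j}$ critical points, each of local degree three.
\item The preimage of every disk in $T$ is a disjoint union of disks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a closed oriented surface of positive genus, and let $w \in
Z$.  The group $\pi_1(Z - w)$ is free on standard generators $a_1,
b_1, a_2, b_2, \ldots$.  Send $a_1$ and $b_1$ to the permutations
$(12)$ and $(23)$, and the other generators to the identity.  The loop
around $w$ is then sent to a three-cycle.  We obtain a connected
triple cover of $Z$ with just one critical point, which has local
degree three and lies over $w$.  The preimage of a disk is one disk if
it contains $w$, and three disks otherwise.

Starting from $S_0 = T$, let $S_{j+1} \to S_j$ be such a cover,
branched over one point of $S_j$ lying above $z_j$, for $j = 0,
\ldots, n$.  Let $P$ be the composition $S = S_{n+1} \to T$.  The
second property passes to compositions.  Since the $z_j$ are distinct,
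the critical points of $P$ over $z_j$ are the $3^{n-j}$ preimages of
the critical point of $S_{j+1} \to S_j$.  This gives the first
property.  Finally, $-\chi(S) = \sum_j 2 \cdot 3^{n-j} = 3^{n+1} - 1$
by Riemann--Hurwitz.
\end{proof}

\subsection{Sliding the branch values}

Choose $r > 0$ so that the coordinate squares $Q_j$, with center $z_j$
and side $12r$, are embedded and disjoint.  Let $B = \{x \in \RR^n :
|x| \leq r\}$.  For $x = (x_1, \ldots, x_n) \in B$ we always set $x_0
= 0$.

\begin{definition}
A \emph{shear} is an orientation-preserving diffeomorphism of $T$ of
the form $z \mapsto z + i\phi(z)$, with $\phi \from T \to \RR$ smooth.
It \emph{realizes} $x \in B$ if $\phi(z_j) = x_j$ for $j = 0, \ldots,
n$.
\end{definition}

A smooth function $\phi$ defines a shear exactly when $\partial_v \phi
> -1$.  Compositions of shears are shears.

\begin{lemma}
\label{L:shear}
For $x, y \in B$ there is a shear $g_{x,y}(z) = z + i\phi(z)$ taking
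$z_j + ix_j$ to $z_j + iy_j$ for all $j$, such that
\[
\int_T |\partial_u \phi| \, du\,dv \leq 16n\,|x-y|^2.
\]
\end{lemma}

\begin{proof}
If $x = y$, take $\phi = 0$.  Otherwise let $h = |x-y| \leq 2r$.  Fix
a smooth $\beta \from \RR \to [0,1]$, supported in $[-2,2]$, with
$\beta(0) = 1$ and $|\beta'| < 1$.  On $Q_j$ set
\[
\phi(z_j + u + iv) = (y_j - x_j)\,
\beta\Big(\frac{u}{r}\Big)\, \beta\Big(\frac{v - x_j}{h}\Big),
\]
and extend by zero.  Then $\phi$ is smooth, $|\partial_v\phi| < 1$,
and $\phi(z_j + ix_j) = y_j - x_j$.  The square $Q_0$ contributes
nothing to the integral.  Each other square contributes at most $h
\cdot \int|\beta'| \cdot h\int\beta \leq 16h^2$.
\end{proof}

The shear $f_x = g_{0,x}$ realizes $x$.  For $(x,s) \in B \times
(0,\infty)$, define
\[
P_x = f_x \circ P \from S \to T
\qquad\mbox{and}\qquad
\omega(x,s) = P_x^*\big(s\,du + i s^{-1}\,dv\big).
\]
Let $\X(x,s) \in \T(S)$ be the complex structure for which
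$\omega(x,s)$ is holomorphic.  All of these forms have the same area,
which we call $A$.  Shears preserve $du$, so $\re\omega(x,s) =
s\,P^*du$.  Hence the vertical and horizontal foliations of
$\omega(x,s)$ are $s\calF$ and $s^{-1}\calG_x$, where
\[
\calF = |P^*du|, \qquad \calG_x = |P_x^*dv|, \qquad \iota(\calF,\calG_x) = A.
\]

Any other shear realizing $x$ gives the same class $\calG_x \in
\MF(S)$.  Indeed, linear interpolation of the functions $\phi$ joins
it to $f_x$ through shears $f^\tau$ realizing $x$.  The isotopy
$f_x^{-1} \circ f^\tau$ fixes every $z_j$, so it lifts through $P$ to
an isotopy of $S$ starting at the identity.

\subsection{Thickness}

\begin{proposition}
\label{P:thick}
There is $\epsilon > 0$ such that $\X(x,s) \in \T_\epsilon(S)$ for all
$(x,s)$.  In particular, every $\omega(x,s)$ is $\epsilon$--thick.
\end{proposition}

\begin{proof}
Give $T$ the metric $s^2du^2 + s^{-2}dv^2$, which $P_x$ pulls back to
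the flat metric of $\omega(x,s)$.  By \eqref{E:lattice}, every nonzero
lattice vector has length at least $\sqrt2$.  So open balls of radius
$1/2$ in $T$ are disks.  A loop in $S$ of length less than one maps
into such a ball.  As $f_x$ is a homeomorphism, Lemma~\ref{L:cover}
shows that the loop lies in a disk of $S$.  Thus every essential
simple closed curve has flat length at least one, and so has extremal
length at least $1/A$.
\end{proof}

Lemma~\ref{L:thickpoint} now applies to every $\omega(x,s)$.

\begin{corollary}
\label{C:distance}
For all $(x,s), (y,t) \in B \times (0,\infty)$ and all $Y \in \T(S)$,
\begin{align}
\label{E:toY}
e^{d_\T(\X(x,s),Y)} &\asymp s\|\calF\|_Y + s^{-1}\|\calG_x\|_Y,\\
\label{E:pair}
e^{d_\T(\X(x,s),\X(y,t))} &\asymp \frac{s^2 + t^2 + \iota(\calG_x,\calG_y)}{st}.
\end{align}
\end{corollary}

\begin{proof}
The first estimate is \eqref{E:dist}.  For the second, take $Y =
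\X(y,t)$.  Then \eqref{E:norm} gives $\|\calF\|_Y \asymp t^{-1}$ and
$\|\calG_x\|_Y \asymp t + t^{-1}\iota(\calG_x,\calG_y)$.
\end{proof}

\section{Intersection numbers}
\label{S:proof}

We prove the two inequalities and then deduce the theorem.

\subsection{The upper bound}

\begin{proposition}
\label{P:upper}
For all $x, y \in B$ we have $\iota(\calG_x,\calG_y) \lesssim |x-y|^2$.
\end{proposition}

\begin{proof}
Take $g_{x,y}$ and $\phi$ from Lemma~\ref{L:shear}.  The shear
$g_{x,y} \circ f_x$ realizes $y$, so $\calG_y$ is represented by
$|P_x^*(dv + d\phi)|$.  Let $\kappa$ be the slope of a nonzero vector
of $\Lambda$, and consider
\[
\calG^\kappa = |P_x^*(dv - \kappa\,du)| = \calG\big((1 - i\kappa)\,\omega(x,1)\big).
\]
This foliation is a union of cylinders of closed leaves.  Each closed
leaf $\gamma$ satisfies $\iota(\gamma,\calG_y) \leq \int_\gamma
|P_x^*(dv + d\phi)|$.  Integrating over the leaves gives
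\[
\iota(\calG^\kappa,\calG_y) \leq
\deg(P) \int_T \big|(dv - \kappa\,du) \wedge (dv + d\phi)\big|.
\]
Such slopes are dense, so we may let $\kappa \to 0$.  The left side
tends to $\iota(\calG_x,\calG_y)$ and the integral tends to $\int_T
|\partial_u\phi|\,du\,dv \leq 16n|x-y|^2$.
\end{proof}

\subsection{The lower bound}

For a nonconstant holomorphic map $p \from X \to T$, define the
\emph{branch divisor}
\[
\Br(p) = \sum_{\zeta \in X} \mathrm{ord}_\zeta(p^*dz)\,[p(\zeta)],
\]
regarded as a finite measure on $T$.  We will use it to recover the
positions of the branch values, even after they have collided.

\begin{proposition}
\label{P:lower}
For all $x, y \in B$ and all $\alpha \in \MF(S)$,
\[
|x-y|^2\, \iota(\alpha,\calF) \lesssim \iota(\alpha,\calG_x) + \iota(\alpha,\calG_y).
\]
\end{proposition}

\begin{proof}
If not, there are $x^k, y^k \in B$ and $\alpha_k \in \MF(S)$ with
\begin{equation}
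\label{E:fail}
\iota(\alpha_k,\calG_{x^k}) + \iota(\alpha_k,\calG_{y^k})
< \tfrac1k\, |x^k - y^k|^2\, \iota(\alpha_k,\calF).
\end{equation}
Choose $s_k = \lambda^{m_k}$, with $m_k \in \ZZ$, so that
$\lambda^{-1}s_k < |x^k - y^k| \leq s_k$.  After passing to a
subsequence, $(y^k - x^k)/s_k$ converges to a vector $\xi \neq 0$.  As
usual we set $\xi_0 = 0$.  Let
\[
\omega_k = \omega(x^k,s_k), \qquad \omega_k' = \omega(y^k,s_k),
\]
and let $X_k$ and $X_k'$ be the underlying points of
$\T_\epsilon(S)$.  The two forms have the same real part, and so the
same vertical foliation.  We show that they have a common limit, and
then that this forces $\xi = 0$.

\medskip
\noindent \emph{The limits agree.}
Scale $\alpha_k$ so that $\iota(\alpha_k,\calF(\omega_k)) = A$.  Then
\eqref{E:fail} gives
\[
\iota(\alpha_k,\calG(\omega_k)) + \iota(\alpha_k,\calG(\omega_k')) < A/k.
\]
So $\|\alpha_k\|_{X_k}$ is bounded, by \eqref{E:norm}.  Also
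$d_\T(X_k,X_k')$ is bounded, by \eqref{E:pair} and
Proposition~\ref{P:upper}.  For each $k$, apply one mapping class to
all of these objects, so as to move $X_k$ into a fixed compact set.
Along a subsequence we then have
\[
(X_k,\omega_k) \to (X,\omega), \qquad
(X_k',\omega_k') \to (X',\omega'), \qquad
\alpha_k \to \alpha.
\]
Both $\omega$ and $\omega'$ are $\epsilon$--thick of area $A$.  Furthermore,
\[
\calF(\omega) = \calF(\omega'), \qquad
\iota(\alpha,\calF(\omega)) = A, \qquad
\iota(\alpha,\calG(\omega)) = \iota(\alpha,\calG(\omega')) = 0.
\]
By Theorem~\ref{T:Masur}, $\alpha$ is a multiple of both
$\calG(\omega)$ and $\calG(\omega')$.  Intersecting with
$\calF(\omega)$ shows that both multipliers are one.  So
Theorem~\ref{T:GM} gives $X = X'$ and $\omega = \pm\omega'$.  The real
parts of $\omega$ and $\omega'$ have the same periods, not all zero,
and thus $\omega = \omega'$.

\medskip
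\noindent \emph{The branch values agree.}
The maps $p_k = M^{m_k} \circ P_{x^k}$ and $p_k' = M^{m_k} \circ
P_{y^k}$ are holomorphic on $X_k$ and $X_k'$, and they pull $dz$ back
to $\omega_k$ and $\omega_k'$.  Pass to a subsequence along which the
images of a basepoint converge in $T$.  Integrating the forms, we see
that the maps converge, locally uniformly on the universal cover, to
holomorphic maps $p, p' \from X \to T$ with $p^*dz = \omega =
(p')^*dz$.  Hence $p' = p + c$ for some $c \in T$.

We may also assume that $M^{m_k}(z_j + ix^k_j)$ converges to a point
$w_j \in T$, for each $j$.  Then $M^{m_k}(z_j + iy^k_j)$ converges to
$w_j + i\xi_j$.  By Hurwitz's theorem the zeros of the forms converge,
with multiplicity, and therefore so do the branch divisors.  By
Lemma~\ref{L:cover},
\[
\sum_{j=0}^n 2 \cdot 3^{n-j}\,[w_j + i\xi_j]
= \Br(p') = \Br(p + c)
= \sum_{j=0}^n 2 \cdot 3^{n-j}\,[w_j + c].
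\]
On either side, the mass at a point of $T$, written in base three,
lists the indices $j$ located at that point.  It follows that $i\xi_j
= c$ in $T$ for every $j$.  Taking $j = 0$ gives $c = 0$, so every
$i\xi_j$ lies in $\Lambda$.  Now \eqref{E:lattice} gives $\xi = 0$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Lemma~\ref{L:hemisphere} and Proposition~\ref{P:thick}, it is
enough to show that $\X \from B \times (0,\infty) \to \T(S)$ is an
almost-isometric embedding with quasi-convex image.

Take $\alpha = \calG_x$ in Proposition~\ref{P:lower}.  Together with
Proposition~\ref{P:upper}, this gives $\iota(\calG_x,\calG_y) \asymp
|x-y|^2$.  So \eqref{E:pair} becomes
\begin{equation}
\label{E:final}
e^{d_\T(\X(x,s),\X(y,t))} \asymp \frac{s^2 + t^2 + |x-y|^2}{st}.
\end{equation}
Comparing with \eqref{E:cosh} and taking logarithms, we find that $\X$
is an almost-isometric embedding.

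Now let $Y$ be a point on the Teichm\"uller geodesic from $\X(x,s)$ to
$\X(y,t)$.  Put
\[
a = \|\calF\|_Y, \qquad b = \|\calG_x\|_Y, \qquad c = \|\calG_y\|_Y,
\qquad h = |x-y|.
\]
Exchanging the endpoints if necessary, assume that $b \leq c$.  The
distances from $Y$ to the endpoints add up to the length of the
geodesic, so \eqref{E:toY} and \eqref{E:final} give
\[
(s^2a + b)(t^2a + c) \asymp s^2 + t^2 + h^2.
\]
Divide the inequality of Proposition~\ref{P:lower} by $\|\alpha\|_Y$
and take the supremum over $\alpha$.  By Theorem~\ref{T:ext}, this
gives $h^2a \lesssim b + c \leq 2c$.  Therefore
\[
(s^2 + t^2 + h^2)\,ab
\;\lesssim\; s^2ac + t^2ab + bc
\;\leq\; (s^2a + b)(t^2a + c)
\;\lesssim\; s^2 + t^2 + h^2,
\]
and so $ab \lesssim 1$.  Finally, \eqref{E:toY} with $\sqrt{b/a}$ in
the place of $s$ shows that
\[
e^{d_\T\left(\X(x,\sqrt{b/a}),\,Y\right)} \asymp \sqrt{ab} \lesssim 1.
\]
Thus $Y$ is a uniformly bounded distance from the image of $\X$, as
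required. \qed

\end{document}
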